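\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pb}{\overline{P}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title[Halving by reversals]{The Reversal Halving Distance of a Chromosome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a circular word in which each of $n$ signed letters occurs twice, how many reversals are needed to bring it to the form $RR$? This is the genome halving problem for a single chromosome. Alekseyev and Pevzner found a parity obstruction that invalidates the original solution, and they solved the relaxation that counts only the cycles of the breakpoint graph.

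We determine the exact number of reversals. It exceeds the cycle bound by the least cost of a set of vertices in a forest, subject to a parity constraint, and it can be computed in linear time. A shortest sequence of reversals can be found in polynomial time, for circular and for linear chromosomes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A circular chromosome can be written as a circular word of signed genes. A whole genome duplication turns a word $R$ into $RR$. The result is then scrambled by \emph{reversals}, each of which reverses a segment and changes all the signs in it. The \emph{halving problem} is to recover a most parsimonious history: given a word in which every gene occurs twice, find a shortest sequence of reversals that takes it to a word $RR$. We call the length of this sequence the \emph{halving distance}.

If $R$ were known, together with the correspondence between the copies of each gene, the answer would be given by the theorem of Hannenhalli and Pevzner~\cite{HP99}. Their formula has a main term, which counts cycles, and a correction for obstructions called hurdles and fortresses. The difficulty is that the sum of the two must be minimized over exponentially many targets. It can pay to give up cycles in order to remove hurdles.

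\subsection{Looking backward}
El-Mabrouk and Sankoff~\cite{ES03} solved the halving problem for genomes with several linear chromosomes, and also gave a formula for a single circular chromosome. The natural cycles used below come from their work, as does the idea that unavoidable hurdles sit in pairs of intervals with the same genes.

Alekseyev and Pevzner~\cite{AP07} showed that the single-chromosome result fails for a class of genomes recognized by a parity invariant. They then found a target with the largest number of cycles. Halving by reversals is sometimes listed as solved on the strength of these two papers. However, maximizing cycles determines the \emph{double cut and join} (DCJ) distance, which can be smaller than the reversal distance by a constant fraction (Example~\ref{ex:fortress}). To our knowledge the exact problem has remained open; see~\cite{TZS09} for a survey of its variants.

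Other distances are better understood. Halving by DCJ operations was solved by Warren and Sankoff~\cite{WS09} and Mixtacki~\cite{Mix08}. Thomas, Ouangraoua and Varr\'e treated a linear chromosome with target $RR$, under block interchanges~\cite{TOV11} and under DCJ operations~\cite{TOV12}. For the breakpoint distance, Kov\'a\v{c}~\cite{Kov14} proved that halving a single chromosome is NP-hard.

\subsection{The present paper}
Theorem~\ref{thm:main} gives the halving distance of every circular chromosome. The parity invariant and the hurdles turn out to interact, since one move can correct the parity and remove a whole chain of nested obstructions. As a result, a fortress may have an even number of hurdles, whereas in~\cite{HP99} the number is always odd.

The main tool is an operation that moves a component of the breakpoint graph from one half of the target to the other. Applied to an extremal target, it shows that every nontrivial component, with at most one exception, is dictated by the input.

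\subsection{Outline}
Sections~\ref{sec:genomes} and~\ref{sec:components} describe genomes as matchings and collect what we need about components. Section~\ref{sec:natural} treats the cycle bound and the parity invariant. The formula is stated in Section~\ref{sec:formula}. Its lower bound is proved in Section~\ref{sec:lower}, and its upper bound in Sections~\ref{sec:transfer} and~\ref{sec:upper}. Section~\ref{sec:consequences} gives closed forms and algorithms, and Section~\ref{sec:open} lists some open problems.

\section{Genomes and reversals}
\label{sec:genomes}

There are $n\ge1$ genes. Each has two copies, and each copy has a head and a tail. Let $V$ be the resulting set of $4n$ \emph{points}. A \emph{matching} is always a perfect matching of $V$, which we also regard as an involution. A set is \emph{$P$-closed} if the matching $P$ maps it to itself.

Two commuting matchings are fixed throughout. The matching $\gamma$ joins the two ends of each copy, and $\iota$ joins each point to the corresponding end of the other copy.

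\begin{definition}
A matching $P$ is a \emph{genome} if $P\cup\gamma$ is a single cycle. We write $\Pb=\iota P\iota$. A matching $T$ is \emph{symmetric} if $\overline T=T$ and $T$ shares no edge with $\iota$. A symmetric genome is called \emph{doubled}.
\end{definition}

The edges of a genome are the adjacencies of a circular word. If $T$ is doubled, then $\iota$ is an automorphism of the cycle $T\cup\gamma$ that fixes no vertex or edge, so it is the half-turn. Thus the doubled genomes are the words $RR$.

A \emph{switch} replaces two edges of a matching by two other edges on the same four points. For a genome $P$, let $o_P:V\to\mathbb Z_2$ be a proper colouring of the cycle $P\cup\gamma$; it is unique up to adding a constant. Exactly one of the two switches at a given pair of edges produces a genome, namely the one whose new edges join points with equal values of $o_P$. This switch is the \emph{reversal} at those edges. Let $d(P,Q)$ be the least number of reversals taking $P$ to $Q$. The halving distance is
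\[
\eta(P)=\min\{d(P,T): T\text{ doubled}\}.
\]

For matchings $P$ and $Q$, let $\delta(P,Q)$ be $2n$ minus the number of cycles of $P\cup Q$, where a common edge counts as a cycle. A switch at two $P$-edges in different cycles \emph{merges} those cycles. If the edges lie in the same cycle, traverse it, so that each edge has an entry and an exit. Joining entries to exits \emph{splits} the cycle. Joining entry to entry leaves a single cycle, and we call this a \emph{twist}. A split is available whenever $P\ne Q$, so $\delta(P,Q)$ is the least number of switches taking $P$ to $Q$.

\begin{remark}
\label{rem:geodesic}
If $\delta(P,M)+\delta(M,Q)=\delta(P,Q)$, then every set closed under $P$ and $Q$ is $M$-closed.
\end{remark}

\begin{proof}
Some shortest sequence of switches from $P$ to $Q$ passes through $M$. It consists of splits, so the cycles of $M\cup Q$ refine those of $P\cup Q$.
\end{proof}

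\section{Components}
\label{sec:components}

An \emph{arc} of a genome $P$ is a $P$-closed set with exactly two edges of $\gamma$ leaving it. Equivalently, it is a proper subset of $V$ that forms a path in $P\cup\gamma$ beginning and ending with $P$-edges. The complement of an arc is an arc. If $Q$ is another genome, then a $Q$-closed arc of $P$ is also an arc of $Q$, and we call it a \emph{common arc}. The \emph{gaps} in $P$ of a nonempty $P$-closed set $Y$ are the maximal arcs of $P$ disjoint from $Y$.

\begin{definition}
The \emph{components} of a pair $(P,Q)$ of genomes are the maximal sets of points that no common arc separates. A common edge is a component, called \emph{trivial}. A nontrivial component is \emph{unoriented} if $o_P+o_Q$ is constant on it.
\end{definition}

Every point outside a component $K$ lies in a common arc disjoint from $K$. Hence the gaps of $K$ are common arcs, and they are the same in $P$ as in $Q$.

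\begin{lemma}
\label{lem:colour}
Let $P$ and $Q$ be genomes, and let $Y$ be a nonempty $P$-closed set whose gaps in $P$ are $Q$-closed. Then $o_P+o_Q$ is constant on $Y$ if and only if $o_P$ differs at the two ends of every $Q$-edge in $Y$. In particular, it is constant if $P=Q$ on $Y$.
\end{lemma}

\begin{proof}
Match two points of $Y$ if they are joined by $\gamma$, or are the two outside neighbours of a gap. With the $Q$-edges in $Y$, these pairs form a single cycle. Each gap has an even number of points, so both $o_P$ and $o_Q$ differ on each pair. Thus $o_Q$ colours the cycle properly, and $o_P$ does so exactly under the stated condition.
\end{proof}

Our components are the usual ones. Draw the $Q$-edges as chords of the circle $P\cup\gamma$, and call two cycles of $P\cup Q$ interlaced if they have crossing chords. A common arc cannot separate interlaced cycles. Conversely, the gaps of a maximal connected family of interlaced cycles are common arcs. By Lemma~\ref{lem:colour}, our unoriented components are also the usual ones. Let $u(P,Q)$ be their number.

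Hannenhalli and Pevzner~\cite{HP99} proved that $d=\delta+h+f$. Here $h$ counts certain unoriented components, and $f\in\{0,1\}$ can equal $1$ only if there is a further unoriented component. We need only the following consequence.

\begin{theorem}[Hannenhalli and Pevzner]
\label{thm:HP}
For all genomes $P$ and $Q$,
\[
d(P,Q)\le\delta(P,Q)+u(P,Q).
\]
\end{theorem}

The next lemma will let us recognize a component after the matchings around it have changed.

\begin{lemma}
\label{lem:rigid}
Let $K$ be a component of $(P,Q)$, and let $M$ be a genome under which every gap of $K$ is closed. If $J$ is an arc of $M$ and $J\cap K$ is closed under $P$ and $Q$, then $J\cap K$ is empty or equals $K$.
\end{lemma}

\begin{proof}
The gaps of $K$ are also its gaps in $M$. If $J$ meets $K$, remove from $J$ the initial and final stretches that lie outside $K$. What remains is an arc of $M$ made up of $J\cap K$ and some whole gaps. It is closed under $P$ and $Q$, so it is a common arc of $(P,Q)$ and contains $K$.
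\end{proof}

We shall also use a form of the hurdle merging of~\cite{HP99}.

\begin{lemma}
\label{lem:merge}
Let $e$ and $f$ be $P$-edges in different cycles of $P\cup Q$, and let $P^*$ result from the reversal at $e$ and $f$. Then every unoriented component of $(P^*,Q)$ is an unoriented component of $(P,Q)$ that has $e$ and $f$ in the same gap.
\end{lemma}

\begin{proof}
The two cycles merge. The common arcs of $(P^*,Q)$ are therefore the common arcs of $(P,Q)$ that contain both or neither of $e$ and $f$.

Suppose that the component of the merged cycle were unoriented. Then all $P^*$-edges of this cycle would have entries with the same value of $o_{P^*}$, and any reversal at two of them would be a twist. But the reversal leading back to $P$ is a split.

Any other component $K$ of $(P^*,Q)$ lies in a common arc $J$ that avoids $e$ and $f$. If a common arc $J'$ of $(P,Q)$ contains just one of $e$ and $f$, then $J\cap J'$ is empty or is a common arc avoiding both. So no common arc of $(P,Q)$ separates $K$, and $K$ is a component of $(P,Q)$. The complement of $J$ lies in one of its gaps. Finally, $P^*=P$ on $J$, so $o_{P^*}+o_P$ is constant on $K$.
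\end{proof}

\section{Natural cycles and parity}
\label{sec:natural}

The facts in this section are essentially known \cite{AP07,Mix08,TOV12}. We prove them in the form that we need.

The \emph{natural cycles} of a matching $P$ are the cycles of $P\cup\iota$, and the \emph{length} of one is its number of $P$-edges. The lengths sum to $2n$, and $P$ is symmetric if and only if they all equal $2$. Unless we say otherwise, the words merge, split and twist now refer to natural cycles. Let $E(P)$ be the number of natural cycles of even length, and put
\[
g(P)=n-E(P).
\]
A switch increases $E$ by at most one, so $\delta(P,T)\ge g(P)$ for every symmetric $T$.

The points of an even natural cycle can be \emph{shaded} light and dark so that $P$ preserves the shade and $\iota$ changes it. A split of such a cycle gives two even cycles if the two edges have the same shade, and two odd cycles otherwise.

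\begin{definition}[Parity]
Call $P$ \emph{even} if all its natural cycles are even. In that case shade them, and let $\tau$ be the number of genes whose light head and light tail belong to different copies. Put $s(P)=\tau+1\bmod2$.
\end{definition}

Exchanging the shades on one cycle affects an even number of $\iota$-edges, so $s(P)$ is well defined.

Suppose that $T$ is symmetric and that $T\cup\gamma\cup\iota$ is connected. If $T$ is doubled, making half of the circle light gives $\tau=1$. Otherwise $T\cup\gamma$ consists of two cycles exchanged by $\iota$, and making one of them light gives $\tau=0$. Thus $T$ is doubled if and only if $s(T)=0$.

\begin{lemma}
\label{lem:parity}
A switch between even matchings changes $s$ if and only if it is a twist at edges of different shades.
\end{lemma}

\begin{proof}
If the two edges have the same shade, the shading remains valid. This is necessarily so for a split, and it can be arranged for a merge. For a twist at different shades, deleting the two edges leaves two paths, each with an odd number of $\iota$-edges. The shades must be exchanged on one of these paths, which changes the parity of $\tau$.
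\end{proof}

\begin{lemma}
\label{lem:dcj}
Let $P$ be a genome.
\begin{itemize}
\item[(i)] There is a symmetric $T$ such that $\delta(P,T)=g(P)$ and $T\cup\gamma\cup\iota$ is connected. If $P$ is even then $s(T)=s(P)$. Otherwise $s(T)$ may be prescribed.
\item[(ii)] Let $T$ be any symmetric matching with $\delta(P,T)=g(P)$. On each even natural cycle of $P$, both shades are $T$-closed, and $P$ and $T$ have a common edge.
\end{itemize}
\end{lemma}

\begin{proof}
(i) First merge the odd cycles in pairs. The results of the two ways of performing the last merge differ by a twist at different shades, so either value of $s$ can be obtained.

Now form the multigraph whose vertices are the natural cycles and whose edges are the genes, so that its half-edges are the $\iota$-edges. It is connected and its degrees are even. Suppose that a cycle $v$ has length at least $4$, and let $i_1,i_2,i_3$ be consecutive $\iota$-edges on it. A split can detach either $\{i_1,i_2\}$ or $\{i_2,i_3\}$ as a cycle of length $2$.

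As in Fleischner's splitting lemma~\cite{Fle90}, one of these splits keeps the multigraph connected. Indeed, if detaching $\{i_2,i_3\}$ disconnects it, then the new vertex lies on a circuit that avoids the rest of $v$. So $i_2$ is joined to $i_3$ by a path whose interior avoids $v$, and this path maintains connectivity when we detach $\{i_1,i_2\}$ instead. Continue until all lengths equal $2$. Every switch has increased $E$, and the splits have preserved $s$.

(ii) Every switch in a shortest sequence from $P$ to $T$ increases $E$. Hence a cycle of length $2m$ undergoes exactly $m-1$ switches, all of them splits at equal shades. They remove at most $2m-2$ of its original edges.
\end{proof}

\section{The halving formula}
\label{sec:formula}

From now on we fix a genome $P$. We compare it with $\Pb$, which is the same word with the two copies of every gene exchanged.

\subsection{The forest of classes}
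The involution $\iota$ permutes the components of $(P,\Pb)$.

\begin{definition}
The \emph{core} is the union of the components of $(P,\Pb)$ that $\iota$ maps to themselves. The \emph{classes} are the core, if it is nonempty, and the sets $K\cup\iota K$ for the remaining components $K$. We call $K$ and $\iota K$ the \emph{halves} of such a class. The \emph{hull} $I_K$ of a half $K$ is the complement of the gap of $K$ that contains $\iota K$.
\end{definition}

The hull $I_K$ is a common arc that avoids $\iota K$, so it lies in the gap of $\iota K$ containing $K$. It is therefore disjoint from $I_{\iota K}=\iota I_K$, and in particular it avoids the core.

Suppose that another half $K'$ lies in a gap $J\subset I_K$ of $K$. The complement of $J$ avoids $K'$ and contains $\iota K'$, so $I_{K'}\subseteq J$. On the other hand, if neither of two halves lies in the hull of the other, then their hulls are disjoint. Thus any two hulls are nested or disjoint.

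We say that a class is \emph{below} $K\cup\iota K$ if it is contained in $I_K\cup I_{\iota K}$, and that every class is below the core. The relations below and above include equality, and they make the classes into a rooted forest.

Define the \emph{type} of a point by
\[
t(p)=o_P(p)+o_P(\iota p).
\]
It is $0$ if the two copies of the gene have the same sign, and $1$ otherwise. We may take $o_{\Pb}=o_P\circ\iota$. Call a class other than the core \emph{bad} if its halves are unoriented, that is, if it has more than four points and $t$ is constant on it.

A natural cycle outside the core alternates between the two halves of its class. It is therefore even, and we always use the halves as its shades. The odd natural cycles lie in the core. Following $o_P$ around an odd cycle shows that it contains a point of type $1$. A natural cycle of length $2$ consists of two trivial components, so the core contains no such cycle.

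\subsection{Statement}
\begin{definition}
For a set $S$ of classes, let $Z(S)$ be the union of the core and all classes above a member of $S$. Let $b(S)$ be the number of bad classes outside $Z(S)$, and put
\[
\eps(S)=
\begin{cases}
1&\text{if $|S|\le1$, $Z(S)\neq\emptyset$, and $t=0$ throughout $Z(S)$,}\\
0&\text{otherwise.}
\end{cases}
\]
Define $\cost(S)=|S|+b(S)+\eps(S)$. If $P$ is even, call $S$ \emph{admissible} when $|S|\equiv s(P)\pmod2$. If $P$ is not even, every $S$ is admissible.
\end{definition}

\begin{theorem}[Halving distance]
\label{thm:main}
For every genome $P$,
\[
\eta(P)=g(P)+\min\{\cost(S): S\text{ admissible}\}.
\]
\end{theorem}

\begin{example}
Each of the words $a\,b\,a\,(-b)$, $a\,b\,(-a)(-b)$ and $a\,a\,b\,b$ has a single natural cycle, which forms the core. So $g=1$ for all three. The values of $s$ are $0$, $1$ and $1$, and only the last word has $t=0$ everywhere. Their halving distances are $1$, $2$ and $3$.
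\end{example}

\section{The lower bound}
\label{sec:lower}

\begin{proposition}
\label{prop:lower}
If $P=P_0,P_1,\ldots,P_m$ are successive results of reversals and $P_m$ is doubled, then $m-g(P)\ge\cost(S)$ for some admissible $S$.
\end{proposition}

Fix such a sequence. Divide the classes into \emph{groups}, as finely as possible, so that the four points of each reversal lie in one group. We identify a group $\Gamma$ with its set of points, which is closed under $\iota$ and every $P_i$.

Suppose that $\Gamma$ contains $E_\Gamma$ even and $O_\Gamma$ odd natural cycles of $P$. Suppose also that $m_\Gamma$ of the reversals act in it, of which $a_\Gamma$ are merges and $w_\Gamma$ are twists. At the end $\Gamma$ contains $|\Gamma|/4$ natural cycles. Its \emph{excess} therefore satisfies
\begin{equation}
\label{eq:excess}
x(\Gamma):=m_\Gamma-\bigl(|\Gamma|/4-E_\Gamma\bigr)=2a_\Gamma+w_\Gamma-O_\Gamma .
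\end{equation}
The excesses of the groups sum to $m-g(P)$.

\begin{lemma}
\label{lem:excess}
A group $\Gamma$ of $j$ classes has $x(\Gamma)\ge2(j-1)+w_\Gamma$.
\end{lemma}

\begin{proof}
Divide the natural cycles of $P$ in $\Gamma$ into \emph{bundles}, again as finely as possible so that each reversal acts in one bundle. A bundle of $r$ cycles undergoes at least $r-1$ merges.

Suppose that a bundle meets $j'$ classes and contains $O'$ odd cycles. Its total length is even, as we see from $P_m$, so $O'$ is even. All odd cycles lie in the core, and hence
\[
r-1\ge(j'-1)+\max(O'-1,0)\ge(j'-1)+O'/2 .
\]
The bundles link the $j$ classes together, so the numbers $j'-1$ sum to at least $j-1$. Thus $a_\Gamma\ge j-1+O_\Gamma/2$, and \eqref{eq:excess} gives the result.
\end{proof}

Call a class \emph{quiet} if it forms a group by itself, contains no odd cycle of $P$, and every reversal in it acts on two edges of the same shade in one natural cycle. The original shading of a quiet class remains valid throughout the sequence.

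An odd cycle can be eliminated only by a merge. It follows that a class forming a group by itself, with no odd cycles and with excess $0$, is quiet. If such a class has excess $1$ instead, and is not quiet, then it has no merge and exactly one twist, and that twist is at different shades.

Let $S$ be the set of classes that are not quiet, omitting the core if $P$ is not even. Write $Z=Z(S)$. By Lemma~\ref{lem:excess} and the preceding paragraph,
\begin{equation}
\label{eq:budget}
x(\Gamma)\ge\text{the number of classes of $\Gamma$ that belong to $S$}.
\end{equation}
Every class outside $Z$ is quiet, and so are all classes below it. Consequently every half outside $Z$ is closed under each $P_i$, as are its hull and its gaps. If $Z$ is nonempty, its gaps are unions of such hulls, so they too are closed under each $P_i$.

\begin{lemma}
\label{lem:badcost}
Every bad class outside $Z$ has positive excess.
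\end{lemma}

\begin{proof}
The class contains a natural cycle of length greater than $2$, so some reversal acts in it. The first one acts on two edges of one natural cycle in one half $K$. Suppose that it is applied to $P_i$. Then $P_i=P$ on the class, and by Lemma~\ref{lem:colour} we may assume that $o_{P_i}=o_P$ on $K$.

Along the natural cycle, the exit of one $P$-edge in $K$ is joined by $\Pb$ to the entry of the next $P$-edge in $K$. As $K$ is unoriented, all these entries have the same value of $o_P$. The reversal is therefore a twist, and Lemma~\ref{lem:excess} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $X$ be the total excess of the groups contained in $Z$. By Lemma~\ref{lem:badcost} and~\eqref{eq:budget},
\[
m-g(P)\ge X+b(S)\qquad\text{and}\qquad X\ge|S|.
\]
If $P$ is not even, then $S$ is admissible and the core has a point of type $1$. So $\eps(S)=0$, and we are done. Assume now that $P$ is even. We distinguish two cases.

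\emph{Suppose that $X=|S|$.} Then \eqref{eq:budget} is an equality for each group in $Z$. By Lemma~\ref{lem:excess} and~\eqref{eq:excess}, each such group is one of the following:
\begin{itemize}
\item a quiet class with only splits;
\item a single class in $S$ with no merge and one twist, at different shades;
\item two classes in $S$ with one merge and no twist.
\end{itemize}

No odd cycle ever appears. This is clear in a group without merges. In a group of the third kind, the only merge joins cycles from different classes. Just before it, each class has an even number of odd cycles, so the merge cannot eliminate all of them unless there are none.

We have $s(P_m)=0$, so Lemma~\ref{lem:parity} shows that the number of groups of the second kind is congruent to $s(P)$. Hence $S$ is admissible.

It remains to show that $\eps(S)=0$. Suppose not. Then $|S|\le1$, so no group is of the third kind. Some reversal acts in $Z$, since $Z$ contains a member of $S$ or a nonempty core. Let the first be applied to $P_i$. By Lemma~\ref{lem:colour} we may take $o_{P_i}=o_P$ on $Z$. As $t=0$ there, the values of $o_P$ at successive entries of a natural cycle alternate, just as the shades do. The reversal is thus a twist at equal shades or a split at different shades. Both have been excluded.

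\emph{Suppose that $X\ge|S|+1$.} If $S$ is admissible we are done, since $\eps(S)\le1$. Otherwise $S$ is nonempty, for if all classes are quiet then $s(P)=s(P_m)=0$.

If some class is missing from $S$, add it. The resulting set $S'$ is admissible, with $\eps(S')=0$ and $b(S')\le b(S)$. If $S$ contains every class, remove a maximal one. The resulting set $S'$ is admissible, with $\eps(S')\le1$ and $b(S')\le1$. Either way,
\[
\cost(S')\le|S|+1+b(S)\le m-g(P). \qedhere
\]
\end{proof}

\section{Transferring a component}
\label{sec:transfer}

Fix an admissible set $S_0$. We construct a target at distance $\delta\le g(P)+|S_0|$ from $P$, and describe its components.

Take a symmetric matching $T_0$ as in Lemma~\ref{lem:dcj}(i), with $s(T_0)\equiv|S_0|$. By part~(ii) of that lemma, every class is $T_0$-closed. In each class of $S_0$ choose a $T_0$-edge $\{p,q\}$. Outside the core, use part~(ii) to choose it to be a $P$-edge as well. Replace
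\[
\{p,q\},\ \{\iota p,\iota q\}\qquad\text{by}\qquad\{p,\iota q\},\ \{\iota p,q\}.
\]
Each replacement is a twist at different shades. It preserves symmetry, and the union with $\gamma$ and $\iota$ stays connected. The final matching has $s=0$, and so it is doubled. Call the new edges outside the core the \emph{crossing edges}.

Among all doubled genomes $T$ that contain the crossing edges, first minimize $\delta(P,T)$, and then minimize the number of nontrivial components of $(P,T)$. Call any minimizer \emph{extremal}. An extremal $T$ satisfies
\begin{equation}
\label{eq:extremal}
\delta(P,T)\le g(P)+|S_0|.
\end{equation}

Since $\iota$ is the half-turn of $T\cup\gamma$, an arc $J$ of $T$ is disjoint from $\iota J$ exactly when $|J|\le2n$. Call a component of $(P,T)$ \emph{short} if it lies in such an arc, and \emph{central} otherwise. Every gap of a central component has fewer than $2n$ points, so there is at most one central component.

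For a pair of crossing edges, the points $\iota q,p,q,\iota p$ lie on one cycle of $P\cup T$. All crossing edges therefore lie in the central component.

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $T$ be extremal, and let $K$ be a nontrivial short component of $(P,T)$. Let $T'$ agree with $P$ on $K$, with $\Pb$ on $\iota K$, and with $T$ elsewhere.
\begin{itemize}
\item[(i)] $T'$ is extremal. The nontrivial components of $(P,T')$ are those of $(P,T)$, with $K$ replaced by $\iota K$.
\item[(ii)] $T=P$ on $\iota K$, and $T=\Pb$ on $K$.
\item[(iii)] $K$ is a half of a class outside $Z(S_0)$. It is unoriented for $(P,T)$ if and only if that class is bad.
\end{itemize}
\end{lemma}

\begin{proof}
Because $K$ is short, the complement $I$ of one of its gaps is disjoint from $\iota I$. In particular $K\cap\iota K=\emptyset$, and $T'$ is a well-defined symmetric matching. The crossing edges avoid $K$, and by symmetry they avoid $\iota K$. So $T'$ contains them.

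Let $M$ agree with $P$ on $K$ and with $T$ elsewhere. It is a genome, since it arises from $P$ by replacing the path through each gap of $K$ by another path with the same points and ends. Now $I$ is an arc of $M$, and $T'=M$ on $I$. Thus $T'\cup\gamma$ induces spanning paths on $I$ and on $\iota I$, with the same ends as those induced by $T\cup\gamma$. Elsewhere $T'=T$. Hence $T'$ is a genome, and it is doubled.

Counting cycles on $K$ and off $K$ gives $\delta(P,T)=\delta(P,M)+\delta(M,T)$. The involution $\iota$ carries the cycles of $M\cup T$ on $K$ to those of $M\cup T'$ on $\iota K$. All other cycles of these two pairs are common edges, so $\delta(M,T')=\delta(M,T)$. Therefore
\[
\delta(P,T')\le\delta(P,M)+\delta(M,T')=\delta(P,T).
\]
Equality holds because $T$ is extremal. By Remark~\ref{rem:geodesic}, every common arc $J$ of $(P,T')$ is $M$-closed.

Let $K,K_2,\ldots,K_r$ be the nontrivial components of $(P,T)$. We claim that no such $J$ separates any of the sets
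\begin{equation}
\label{eq:sets}
\iota K,\ K_2,\ \ldots,\ K_r .
\end{equation}
On $K_i$ we have $M=T$, so $J\cap K_i$ is closed under $P$ and $T$. Lemma~\ref{lem:rigid}, applied to the arc $J$ of $P$, proves the claim for $K_i$.

For $\iota K$, consider the arc $\iota J$ of $T'$. The set $\iota J\cap K$ is $P$-closed, since $T'=P$ on $K$. It is also $T$-closed, since its image $J\cap\iota K$ is closed under $M$, and $M=T$ on $\iota K$. The gaps of $K$ are $T'$-closed, because $\iota K$ lies within one of them. So Lemma~\ref{lem:rigid} applies again, and the claim follows.

Outside the $r$ sets in~\eqref{eq:sets} we have $P=T'$. But $(P,T')$ has at least $r$ nontrivial components, by the choice of $T$. The sets in~\eqref{eq:sets} must therefore be disjoint, and they must be exactly these components. This proves~(i). It also shows that $\iota K$ meets no nontrivial component of $(P,T)$, which gives~(ii).

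The images under $\iota$ of the gaps of $K$ are the gaps of $\iota K$ in $T'$, and by~(i) they are $P$-closed. Hence the gaps of $K$ are common arcs of $(P,\Pb)$. Since $\Pb=T$ on $K$, Lemma~\ref{lem:rigid} shows that no common arc of $(P,\Pb)$ separates $K$. Thus $K$ is a half of a class, and its hull is $I$.

If a member of $S_0$ lay below this class, a crossing edge would join $I$ to $\iota I$. This is impossible, since $I$ is $T$-closed. The last assertion of~(iii) follows from~(ii) and Lemma~\ref{lem:colour}.
\end{proof}

\section{The upper bound}
\label{sec:upper}

Together with Proposition~\ref{prop:lower}, the following proves Theorem~\ref{thm:main}.

\begin{proposition}
For every admissible $S$, we have $\eta(P)\le g(P)+\cost(S)$.
\end{proposition}

\begin{proof}
\emph{Suppose first that $|S|\le1$.} Let $T$ be extremal for $S_0=S$. By Lemma~\ref{lem:transfer}, the unoriented short components of $(P,T)$ are halves of distinct bad classes outside $Z(S)$. There are thus at most $b(S)$ of them. By Theorem~\ref{thm:HP} and~\eqref{eq:extremal}, it suffices to show that $\eps(S)=1$ whenever there is an unoriented central component. Assume that there is one.

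If $Z(S)$ were empty, then $S$ and the core would be empty, and $\delta(P,T)=g(P)$. By Lemma~\ref{lem:dcj}(ii), all hulls would be common arcs of $(P,T)$. They would cover $V$, so every component would be short. Hence $Z(S)\ne\emptyset$.

Put $\phi=o_P+o_T$, and travel around $P\cup\gamma$. The value of $\phi$ does not change across an edge of $\gamma$, a common edge, or an edge in the central component. It is also the same at the two ends of any common arc. So $\phi$ is constant outside the hulls of the nontrivial short components. These hulls avoid $Z(S)$, by Lemma~\ref{lem:transfer}(iii).

The half-turn $\iota$ moves each point an even number of steps around $T\cup\gamma$, so it preserves $o_T$. Therefore $t(p)=\phi(p)+\phi(\iota p)=0$ for all $p\in Z(S)$, and $\eps(S)=1$.

\emph{Now suppose that $|S|\ge2$.} Choose distinct $D_1,D_2\in S$, and let $T$ be extremal for the admissible set $S_0=S\setminus\{D_1,D_2\}$. We shall deal with $D_1$ and $D_2$ by a single reversal.

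Let $\mathcal J$ consist of the gaps of the central component, if there is one, and the hulls $I_K$ and $I_{\iota K}$ for all nontrivial short components $K$. Each member of $\mathcal J$ is a common arc of $(P,T)$ disjoint from its image under $\iota$. In particular it avoids the central component. Hence any two members are nested or disjoint.

Choose a $P$-edge $e$ in $D_1$ and a point $q\in D_2$. The largest member of $\mathcal J$ containing $e$, if there is one, omits $q$ or $\iota q$. We can therefore choose a $P$-edge $f$ in $D_2$ so that no member of $\mathcal J$ contains both $e$ and $f$.

Consider a nontrivial short component $K$ whose class lies in $Z(S)$. By Lemma~\ref{lem:transfer}(iii) this class is above $D_1$ or $D_2$. So at least one of $I_K$ and $I_{\iota K}$ contains exactly one of $e$ and $f$. Transferring $K$ if necessary, we may assume that $I_K$ does. By Lemma~\ref{lem:transfer}(i), a transfer affects neither $\mathcal J$ nor the other nontrivial components. We may thus assume this for all such $K$ at once.

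None of these components has $e$ and $f$ in the same gap, and neither does the central component. If $e$ and $f$ lie in different cycles of $P\cup T$, let $P^*$ result from the reversal at them. Lemma~\ref{lem:merge} gives $u(P^*,T)\le b(S)$. By Theorem~\ref{thm:HP} and~\eqref{eq:extremal},
\[
d(P,T)\le1+\bigl(\delta(P,T)+1\bigr)+b(S)\le g(P)+|S|+b(S).
\]

If $e$ and $f$ lie in the same cycle, then no common arc separates them. In that case no nontrivial short component has its class in $Z(S)$. So $u(P,T)\le b(S)+1$, and the same bound follows directly from Theorem~\ref{thm:HP} and~\eqref{eq:extremal}.
\end{proof}

\section{Closed forms and algorithms}
\label{sec:consequences}

\subsection{Hurdles and fortresses}
Call a bad class a \emph{hurdle} if no other bad class is below it, and let $h$ be the number of hurdles. A hurdle $D$ is \emph{protected} if some other bad class is above $D$ and above no other hurdle.

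\begin{corollary}
\label{cor:closed}
We always have $g(P)+h\le\eta(P)\le g(P)+h+2$. Moreover:
\begin{itemize}
\item[(i)] If $P$ has an odd natural cycle, then $\eta(P)=g(P)+h$.
\item[(ii)] If $P$ is even and $h\ge3$, then $\eta(P)=g(P)+h$, unless every hurdle is protected and $h\not\equiv s(P)\pmod2$. In that case $\eta(P)=g(P)+h+1$.
\end{itemize}
\end{corollary}

\begin{proof}
Each hurdle is counted by $b(S)$ or has a member of $S$ below it, and no class is below two hurdles. So $\cost(S)\ge h$ for every $S$.

The set $H$ of hurdles has $b(H)=0$. If it is not admissible, add a class to it, or remove one if $H$ contains all classes. This gives an admissible set of cost at most $h+2$. In case~(i), $H$ is admissible and has cost $h$.

In case~(ii), $H$ again has cost $h$, and so does $H\setminus\{D\}$ for any unprotected hurdle $D$. If such a $D$ exists, one of these two sets is admissible. If every hurdle is protected, a set of cost $h$ must have exactly one member below each hurdle and no other members. It is then admissible only if $h\equiv s(P)$. When this congruence fails, adding a protecting class to $H$ gives an admissible set of cost $h+1$.
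\end{proof}

\begin{example}
\label{ex:fortress}
Let $h\ge3$ and $W=0\,1\,2\cdots(6h)$. Obtain $W'$ from $W$ by rearranging each block $6i,\ldots,6i+6$, for $0\le i<h$, in the pattern $0\,2\,4\,3\,5\,1\,6$. Let $P$ be the circular word $W\,z\,(-W')(-z)$, where $-W'$ is the reversal of $W'$.

Each block gives two nested bad classes, each consisting of one natural cycle of length $6$. The core is one natural cycle of length $4$. Thus $g(P)=4h+1$ and $s(P)=1$, and there are $h$ hurdles, all protected. The least value of $\delta(P,T)$ over doubled $T$ is $4h+2$, whereas
\[
\eta(P)=
\begin{cases}
5h+1&\text{for $h$ odd,}\\
5h+2&\text{for $h$ even.}
\end{cases}
\]
\end{example}

\subsection{Circular chromosomes}
\begin{theorem}
\label{thm:algorithm}
The halving distance can be computed in time $O(n)$. A shortest sequence of reversals to a doubled genome can be found in time $O(n^4)$.
\end{theorem}

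\begin{proof}
The natural cycles, the types and $s(P)$ take linear time to compute. So do the components of $(P,\Pb)$, by the algorithm of Bader, Moret and Yan~\cite{BMY01}. List the points of each half $K$ in circular order. Locating one point of $\iota K$ among them gives $I_K$ in time $O(|K|)$. Cut the circle at an end of a largest hull. One pass with a stack then gives the forest.

We minimize the cost from the leaves upward. For each subtree, record the least contribution to $|S|+b(S)$ for every value of three parameters:
\begin{itemize}
\item the parity of the number of chosen classes;
\item whether that number is $0$, $1$, or larger;
\item whether the part of $Z(S)$ in the subtree has a point of type $1$.
\end{itemize}
A class other than the core lies in $Z(S)$ exactly when its subtree contains a chosen class. These tables have bounded size and are combined in constant time per edge of the forest. They determine admissibility and $\eps(S)$.

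To find a shortest sequence, try all $O(n^2)$ reversals, perform one that lowers $\eta$, and repeat. There are $O(n)$ steps, by Corollary~\ref{cor:closed}.
\end{proof}

\subsection{Linear chromosomes}
The reversal analogue of the problems in \cite{TOV11,TOV12} reduces to the circular case.

\begin{corollary}
Let $w$ be a linear signed word in which each of $n$ genes occurs twice. The least number of reversals taking $w$ to a linear word $RR$ can be computed in time $O(n^2)$, and a shortest sequence can be found in time $O(n^4)$.
\end{corollary}

\begin{proof}
Let $z$ be a new gene, and let $w^+$ range over the $4n+2$ words obtained by inserting $z$ or $-z$ into $w$. We claim that the answer is the least halving distance of a circular word $z\,w^+$.

Given a sequence from $w$ to $RR$, insert $z$ in the middle of $RR$ and carry it backward through the reversals. This gives a word $w^+$ and an equally long sequence from $z\,w^+$ to $zRzR$.

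Conversely, in a circular word we may reverse either of two complementary segments, so we may always leave the leading copy of $z$ in place. Read from that copy, the final doubled word is $zRzR$. Deleting both copies of $z$ gives a sequence from $w$ to $RR$ that is no longer. Now apply Theorem~\ref{thm:algorithm}.
\end{proof}

\section{Open problems}
\label{sec:open}

Our targets have been the words $RR$, as in~\cite{AP07}. One may also allow the palindromic words $R(-R)$, and we do not treat these. For such a target $\iota$ is a reflection, and many components can straddle its axis. Lemma~\ref{lem:transfer} gives no information about them. Is there a formula like that of Theorem~\ref{thm:main} for this variant?

The $O(n^4)$ bound for finding a shortest sequence comes from using the formula as an oracle, and is unlikely to be best possible. Can an optimal target be constructed in linear time? The halving problem would then be no harder than sorting one signed permutation.

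\end{document}
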